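# Normal conformal metrics with nonpositive Q-curvature: uniqueness and the exact range of the total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\le 0$ be a measurable function on $\mathbb R^m$, $m\ge1$, that is not almost everywhere zero. We determine all normal solutions of $(-\Delta)^{m/2}u=Ke^{mu}$. There is exactly one for each normalized total curvature $\alpha$ with $0<\alpha\le\alpha_*(K)$, and there are no others. The threshold $\alpha_*(K)$ is given by a potential-theoretic formula. It equals the Cheng–Ni exponent $\alpha_1(K)$ in the cases treated by Huang, Ye and Zhou, which settles the borderline case they left open. It can be strictly larger as soon as $K$ is allowed to grow faster than every polynomial. The main tool is a Kato-type inequality for logarithmic potentials, which replaces the maximum principle in every dimension.

## 1. Introduction

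### 1.1 The problem

The metric $e^{2u}|dx|^2$ on $\mathbb R^m$ has Q-curvature $K$ when
$$(-\Delta)^{m/2}u=Ke^{mu}.\tag{1.1}$$
Throughout, $K:\mathbb R^m\to(-\infty,0]$ is measurable and not almost everywhere zero. Put
$$\gamma=\tfrac{(m-1)!}{2}|S^m|,\qquad \langle x\rangle=1+|x|,\qquad Uf(x)=\int_{\mathbb R^m}\ln\frac{|x-y|}{\langle y\rangle}\,f(y)\,dy\quad(f\in L^1).$$

A function $u:\mathbb R^m\to[-\infty,\infty)$ is a **normal solution** of (1.1) if
$$\mu:=\gamma^{-1}|K|e^{mu}\in L^1(\mathbb R^m)\qquad\text{and}\qquad u=U\mu+c\ \text{ for some }c\in\mathbb R.$$
We call $\mu$ its *density* and $\alpha=\int\mu$ its *mass*. The total Q-curvature is $-\gamma\alpha$. Since $u$ is finite almost everywhere, $\alpha>0$.

If $K$ is locally bounded, then $u$ is continuous and this is the usual definition ([CQY], [HYZ, Definition 1.1]). If $K$ is smooth, so is $u$. For odd $m$, the integral equation is the meaning we give to (1.1).

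With the convention $\sup\emptyset=-\infty$, the Cheng–Ni exponent is
$$\alpha_1(K)=\sup\Big\{\beta\in\mathbb R:\int|K|\langle x\rangle^{m\beta}dx<\infty\Big\}.$$

### 1.2 Previous results

The best general result I know in higher dimensions is due to Huang, Ye and Zhou [HYZ, Theorems 1.5 and 1.7]. Let $m\ge4$ be even, and let $K\le0$ be continuous and either of polynomial growth or radial. They prove that for each $0<\alpha<\alpha_1(K)$ there is a normal solution such that
$$u(x)-\alpha\ln|x|\ \text{ has a finite limit as }|x|\to\infty.\tag{1.2}$$
Under polynomial growth they also show that $\alpha\le\alpha_1(K)$ is necessary. They leave the case $\alpha=\alpha_1(K)$ open [HYZ, Remark 1.6], and they do not treat uniqueness.

More is known for $m=2$, where the maximum principle is available. After the work of Cheng and Ni [CN1, CN2], Cheng and Lin [CL] constructed solutions for $0<\alpha\le\alpha_1(K)$ for every locally bounded $K\le0$. For $\alpha<\alpha_1(K)$ they proved uniqueness in a finite-energy class; see the summary in [CYZ]. Chen, Ye and Zhou [CYZ] proved (1.2) for $\alpha<\alpha_1(K)$ under condition (P) below, and showed that (1.2) can fail without it.

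For constant negative $K$, Hyder and Martinazzi [HM] and Hyder [Hy] constructed non-normal solutions with any volume and any polynomial part of degree at most $m-2$ that tends to $-\infty$. The recent existence theorem of Li and Ma [LM] concerns the complementary case in which $K$ is positive somewhere.

### 1.3 Results

Let $\ell(x)=\ln^+(1/|x|)$, and define
$$\alpha_*(K)=\sup\big\{\alpha_1\big(Ke^{-\ell*h}\big):\ 0\le h\in L^1(\mathbb R^m)\big\}.$$
Taking $h=0$ shows that $\alpha_*(K)\ge\alpha_1(K)$.

**Theorem 1.** *Let $m\ge1$ and $0<\alpha<\infty$. The following are equivalent.*

- *(a) Equation (1.1) has a normal solution of mass $\alpha$.*
- *(b) There is $\nu\in L^1(\mathbb R^m)$, of any sign, with $\int\nu=\alpha$ and $Ke^{mU\nu}\in L^1(\mathbb R^m)$.*
- *(c) $\alpha\le\alpha_*(K)$.*

*The normal solution $u_\alpha$ of mass $\alpha$ is unique. The densities of any two normal solutions satisfy*
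$$\|\mu_\alpha-\mu_\beta\|_1^2\le C_m(\alpha+\beta)(1+\alpha+\beta)\,|\alpha-\beta|.\tag{1.3}$$

To compute the threshold, consider the following two conditions. The first holds whenever $K$ has polynomial growth.

- **(P)** $\int_{|x|>R}|K|^p\langle x\rangle^{-q}dx<\infty$ for some $p\in(1,\infty)$ and $q,R>0$.
- **(R)** $m\ge2$ and $K$ is radial.

**Theorem 2.**

*(i) If $K\in L^1_{\rm loc}$ satisfies (P) or (R), then $\alpha_*(K)=\alpha_1(K)$.*

*(ii) Let $-\infty\le a<b\le\infty$, and let $\omega>0$ be any function with $\ln\omega(r)/\ln r\to\infty$ as $r\to\infty$. There is a smooth $K<0$ with $|K(x)|\le\omega(|x|)$ for large $|x|$, such that $\alpha_1(K)=a$ and $\alpha_*(K)=b$.*

*(iii) Let $K\in L^1_{\rm loc}$. Let $\mathcal P$ be the set of bounded, compactly supported probability densities that are dominated by a multiple of $|K|$. Then*
$$\alpha_*(K)=\sup\Big\{\beta:\ \sup_{\sigma\in\mathcal P}\frac{\int\sigma\ln\big(|K|\langle x\rangle^{m\beta}/\sigma\big)\,dx}{1+\|\ell*\sigma\|_\infty}<\infty\Big\}.$$

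**Theorem 3.** *Let $K\in L^1_{\rm loc}$, $0<\alpha<\infty$ and $W=|K|\langle x\rangle^{m\alpha}$.*

*(i) A normal solution satisfying (1.2) exists if and only if*
$$\int W\ln\langle x\rangle\,dx<\infty\qquad\text{and}\qquad\lim_{|x|\to\infty}\ell*W(x)=0.\tag{1.4}$$
*In that case the solution is $u_\alpha$.*

*(ii) Assume (P) or (R), and let $\alpha\le\alpha_1(K)$. Then $u_\alpha(x)/\ln|x|\to\alpha$. If $\int W\ln\langle x\rangle<\infty$, in particular if $\alpha<\alpha_1(K)$, then (1.2) holds. Otherwise $u_\alpha(x)-\alpha\ln|x|\to-\infty$.*

*(iii) Suppose $K(x)=-(A+o(1))|x|^{-m(1+\alpha)}(\ln|x|)^{\tau}$ at infinity, with $A>0$ and $\tau>-2$. Then $\alpha_*(K)=\alpha$, and*
$$u_\alpha(x)=\alpha\ln|x|-\frac{\tau+2}{m}\ln\ln|x|+\frac1m\ln\frac{(\tau+2)\gamma}{mA|S^{m-1}|}+o(1).$$

These theorems contain the existence theorems of [HYZ] and improve them as follows.

1. Existence holds with no growth, symmetry or continuity assumption, and in all dimensions.
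2. The borderline value $\alpha=\alpha_1(K)$ is attained whenever it is positive and finite.
3. Uniqueness holds among all normal solutions of a given mass, with no energy or asymptotic condition.
4. The range of masses is determined exactly for every $K$, and it can extend beyond $\alpha_1(K)$. For example, there is a smooth $K<0$ with $\alpha_1(K)=-\infty$ for which every mass occurs. To my knowledge the exact threshold is new also for $m=2$.
5. The curvatures for which (1.2) holds are characterized.

As an application, Section 7 classifies all finite-volume solutions with constant negative Q-curvature in even dimensions.

The proofs rest on the following inequality.

**Theorem 4.** *For each $m\ge1$ there is $\varepsilon_m>0$ such that, for all real $f\in L^1(\mathbb R^m)$ with $\|f\|_1\le\varepsilon_m$ and all $c\in\mathbb R$,*
$$\int f\,\tanh(Uf+c)\,dx\le\Big|\int f\,dx\Big|.\tag{1.5}$$

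For second-order equations, testing with a bounded monotone function of the solution is the basis of the $L^1$ theory of Brezis and Strauss [BS]. Theorem 4 shows that this remains possible for $(-\Delta)^{m/2}$ on $\mathbb R^m$ when the test function is a slowly varying hyperbolic tangent. The smallness assumption costs nothing in our applications, because we apply (1.5) to $\varepsilon f$ with $\varepsilon$ small.

## 2. Logarithmic potentials

For $0<\delta\le1$ let
$$U_\delta f(x)=\int\ln\frac{\max(|x-y|,\delta)}{\langle y\rangle}f(y)\,dy.$$
Then $Uf=U_\delta f-\ell(\cdot/\delta)*f$. In particular,
$$Uf=U_1f-\ell*f.\tag{2.1}$$
Write $d(x,y)=\max(|x-y|,1)$. The triangle inequality gives
$$\frac1{2\langle x\rangle}\le\frac{d(x,y)}{\langle y\rangle}\le\langle x\rangle.\tag{2.2}$$

**Lemma 5.** *Let $f\in L^1(\mathbb R^m)$.*

- *(a) $\|Uf\|_{L^1(B_R)}\le C_R\|f\|_1$. If $f\ge0$, then $Uf\le\|f\|_1\ln\langle x\rangle$.*
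- *(b) $U_1f$ is locally bounded, and $U_1f(x)/\ln|x|\to\int f$ as $|x|\to\infty$.*
- *(c) If $f_j\rightharpoonup f$ weakly in $L^1$, then $Uf_j\to Uf$ in $L^1_{\rm loc}$.*
- *(d) If $f\ge0$ and $t>0$, then $e^{t\,\ell*f}-1$ is integrable outside some ball.*

*Proof.* Part (a) follows from (2.1), (2.2) and $\ell\in L^1$. Part (b) follows from (2.2) and dominated convergence.

(c) The kernel of $U_\delta$ is bounded on $B_R\times\mathbb R^m$, and $\|f_j\|_1$ is bounded. Hence $U_\delta f_j\to U_\delta f$ pointwise and boundedly on $B_R$. Also $\|(U-U_\delta)(f_j-f)\|_1\le C\delta^m$. Let $j\to\infty$ and then $\delta\to0$.

(d) This is the argument of Brezis and Merle [BM]. Choose $R$ so that $f_R=f1_{\{|y|>R\}}$ satisfies $t\|f_R\|_1\le m/2$. The measure $(2t/m)f_R\,dy$ has mass at most one, and $e^z-1$ is convex and vanishes at $0$. Jensen's inequality therefore gives
$$e^{t\,\ell*f_R}-1\le\frac{2t}{m}\,(e^{m\ell/2}-1)*f_R\in L^1.$$
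Finally, $\ell*f=\ell*f_R$ for $|x|>R+1$. ∎

## 3. Proof of Theorem 4

We smooth the potential at scale $s$ and show that the left side of (1.5) is nondecreasing in $s$.

**Step 1: the smoothing.** Put $N=m+1$ and
$$g(x)=\kappa_0\int_{\mathbb R^m}e^{ix\cdot\xi}(1+|\xi|^2)^{-N}d\xi,$$
where $\kappa_0>0$ is chosen so that $g(0)=1$. The function $g(x)=g_0(|x|)$ is real and radial, and it decays faster than every power of $|x|$. Since $N>m$, it is of class $C^N$, with bounded derivatives up to order $N$. Moreover
$$(1-\Delta)^Ng=\kappa\,\delta_0,\qquad\kappa=(2\pi)^m\kappa_0>0.$$

Define
$$\Phi(x)=\int_0^1\big(1-g(tx)\big)\frac{dt}t.$$
For multi-indices $k$ with $1\le|k|\le N$, the derivative
$$\partial^k\Phi(x)=-\int_0^1t^{|k|-1}(\partial^kg)(tx)\,dt$$
is bounded. Also $x\cdot\nabla\Phi=1-g$. Comparing radial derivatives, we find a constant $b$ such that
$$\Phi(x)=\ln|x|+b+\rho(x),\qquad\rho(x)=\int_{|x|}^\infty g_0(r)\frac{dr}r,\qquad \rho\in L^1(\mathbb R^m).$$
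For $s>0$ set
$$\lambda_s(x)=\Phi(x/s)+\ln s-b=\ln|x|+\rho(x/s).$$
Then, with $C$ depending only on $m$,
$$s\,\partial_s\lambda_s(x)=g(x/s),\qquad|\partial^k\lambda_s|\le Cs^{-|k|}\quad(1\le|k|\le N).\tag{3.1}$$

**Step 2: the limits in $s$.** Let $f\in C_c^\infty$ with $\|f\|_1\le1$. Write $w=Uf+c=\ln|\cdot|*f+c'$, and put
$$w_s=\lambda_s*f+c',\qquad J(s)=\int f\tanh w_s\,dx.$$
Since $\|w_s-w\|_\infty\le s^m\|\rho\|_1\|f\|_\infty$, we have $J(s)\to\int f\tanh w$ as $s\to0$. By (3.1),
$$|\partial^kw_s|\le C\|f\|_1\,s^{-|k|}\qquad(1\le|k|\le N).\tag{3.2}$$
As $f$ has compact support, $J(s)=\tanh(w_s(0))\int f+O(1/s)$ as $s\to\infty$. Hence $\limsup_{s\to\infty}J(s)\le|\int f|$. So (1.5) holds for this $f$ once we know that $J'\ge0$.

**Step 3: monotonicity.** Fix $s>0$ and set
$$F(x)=s^mf(sx),\qquad v=g*F,\qquad a(x)=\operatorname{sech}^2\big(w_s(sx)\big).$$
Then $v$ is a Schwartz function and $(1-\Delta)^Nv=\kappa F$. By (3.1) and a change of variables,
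$$sJ'(s)=\int a\,v\,F\,dx=\kappa^{-1}\int a\,v\,(1-\Delta)^Nv\,dx.$$

Every derivative of $\operatorname{sech}^2$ equals $\operatorname{sech}^2$ times a polynomial in $\tanh$. So the chain rule, (3.2) and $\|f\|_1\le1$ give
$$|\partial^ka|\le C\|f\|_1\,a\qquad(1\le|k|\le N).\tag{3.3}$$
Expand $(1+|\xi|^2)^N=\sum_{|k|\le N}c_k\xi^{2k}$, where all $c_k\ge1$. Integration by parts gives
$$\int a\,v\,(1-\Delta)^Nv=\sum_{|k|\le N}c_k\int\partial^k(av)\,\partial^kv.$$
Apply the Leibniz rule. By (3.3), each term in which a derivative falls on $a$ is bounded in absolute value by $C\|f\|_1\,a\,(|\partial^jv|^2+|\partial^kv|^2)$ for some $|j|\le N$. Therefore
$$\kappa\,sJ'(s)\ge\big(1-C_1\|f\|_1\big)\sum_{|k|\le N}\int a\,|\partial^kv|^2,$$
where $C_1$ depends only on $m$. With $\varepsilon_m=\min(1,1/C_1)$, this proves (1.5) for $f\in C_c^\infty$.

**Step 4: general $f$.** Choose $f_j\in C_c^\infty$ with $f_j\to f$ in $L^1$ and $\|f_j\|_1\le\varepsilon_m$. By Lemma 5(a), $Uf_j\to Uf$ almost everywhere along a subsequence. Since $\tanh$ is bounded, (1.5) passes to the limit. ∎

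## 4. Proof of Theorem 1

Write $V=|K|/\gamma$. A *solution for $V$* means a function $u=U\mu+c$ with $\mu=Ve^{mu}\in L^1$.

### 4.1 Uniqueness and the estimate (1.3)

Let $u,\tilde u$ be solutions with densities $\mu,\tilde\mu$ and masses $\alpha,\beta$. Put $f=\mu-\tilde\mu$ and $w=u-\tilde u=Uf+\text{const}$. Almost everywhere,
$$f=(\mu+\tilde\mu)\tanh(mw/2).$$
Let $\varepsilon=\min\{\varepsilon_m/(\alpha+\beta),\,m/2\}$. Theorem 4, applied to $\varepsilon f$, gives
$$\int f\tanh(\varepsilon w)\le|\alpha-\beta|.$$
Since $\tanh$ is concave on $[0,\infty)$, we have $|\tanh(\varepsilon w)|\ge\frac{2\varepsilon}m|\tanh(mw/2)|$. By the Cauchy–Schwarz inequality,
$$\|f\|_1^2\le(\alpha+\beta)\int(\mu+\tilde\mu)\tanh^2(mw/2)\le(\alpha+\beta)\frac m{2\varepsilon}|\alpha-\beta|.$$
This proves (1.3). If $\alpha=\beta$, then $\mu=\tilde\mu$, so $w$ is constant. The constant is zero because $\mu=e^{mw}\tilde\mu$ and $\mu\ne0$.

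### 4.2 A closure lemma

**Lemma 6.** *Let $0\le V_j\to V$ almost everywhere, and let $u_j=U\mu_j+c_j$ be a solution for $V_j$. If $\mu_j\rightharpoonup\mu$ weakly in $L^1$ and $\int\mu>0$, then $\mu$ is the density of a solution for $V$.*

*Proof.* By Lemma 5(c), we may pass to a subsequence along which $U\mu_j\to U\mu$ almost everywhere and $c_j\to c\in[-\infty,\infty]$. The masses are bounded, so Fatou's lemma on $\{V>0\}$ excludes $c=\infty$. Hence $\mu_j\to Ve^{m(U\mu+c)}$ almost everywhere. By Mazur's lemma, the weak limit and the almost everywhere limit coincide. Thus $\mu=Ve^{m(U\mu+c)}$, and $\int\mu>0$ excludes $c=-\infty$. ∎

### 4.3 Equivalence of (a) and (b)

If (a) holds, then (b) holds with $\nu=\mu$. We prove the converse.

Fix $\delta\in(0,1)$ and a bounded set $E_0$ of positive measure on which $V\ge\delta$. By Jensen's inequality and Lemma 5(a), there is $c_0>0$ such that
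$$\delta\int_{E_0}e^{mUf}\,dx\ge c_0\qquad\text{whenever }\|f\|_1\le\alpha.\tag{4.1}$$
Let $V_j=\min(V,j)1_{B_j}$, where $j\ge1$ is large enough that $E_0\subset B_j$.

**Step 1: each $V_j$ has a solution of mass $\alpha$.** For $\mu\ge0$ with $\int\mu=\alpha$, put
$$T\mu=\alpha\,\frac{V_je^{mU\mu}}{\int V_je^{mU\mu}}.$$
This is the mean-field map of a logarithmic gas. The mean-field formulation was used in conformal geometry in [CK, Ki].

By Lemma 5(a) and (4.1),
$$0\le T\mu\le M1_{B_j},\qquad M=\alpha j(1+j)^{m\alpha}/c_0.$$
So $T$ maps the nonempty closed convex set
$$\mathcal S=\Big\{\mu\in L^1:\ 0\le\mu\le M1_{B_j},\ \int\mu=\alpha\Big\}$$
into itself. This set is weakly sequentially compact. By Lemma 5(c) and dominated convergence, $T$ takes weakly convergent sequences in $\mathcal S$ to norm convergent ones. Thus $T$ is continuous and compact, and Schauder's theorem gives a fixed point $\mu_j$.

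We obtain a solution $u_j=U\mu_j+c_j$ for $V_j$ of mass $\alpha$. By (4.1), $e^{mc_j}\le\alpha/c_0$. Hence
$$u_j\le\alpha\ln\langle x\rangle+C,\tag{4.2}$$
with $C$ independent of $j$.

**Step 2: no mass concentrates or escapes.** Let $\nu$ be as in (b), and put
$$w_j=u_j-U\nu=U(\mu_j-\nu)+c_j.$$
By (4.2), $w_j\le G:=\alpha\ln\langle x\rangle+C-U\nu$. The function $G$ is finite almost everywhere and independent of $j$.

Let $\varepsilon=\varepsilon_m/(\alpha+\|\nu\|_1)$ and $\theta(t)=1+\tanh(\varepsilon t)$. Since $\int(\mu_j-\nu)=0$, Theorem 4 gives
$$\int(\mu_j-\nu)\,\theta(w_j-k)\le0\qquad\text{for every }k\in\mathbb R.$$
The function $\theta$ is positive and increasing, and $\theta(0)=1$. Therefore
$$\int_{\{w_j\ge k\}}\mu_j\le\int\mu_j\,\theta(w_j-k)\le\int|\nu|\,\theta(G-k)=:\zeta(k).$$
By dominated convergence, $\zeta(k)\to0$ as $k\to\infty$. On $\{w_j<k\}$ we have $\mu_j\le e^{mk}Ve^{mU\nu}$. So for every measurable set $E$ and all $j$ and $k$,
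$$\int_E\mu_j\le\zeta(k)+e^{mk}\int_EVe^{mU\nu}.$$

Since $Ve^{mU\nu}\in L^1$, the sequence $(\mu_j)$ is uniformly integrable and tight. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(\mathbb R^m)$. The limit has integral $\alpha$, and Lemma 6 gives (a).

### 4.4 Equivalence of (a) and (c)

Let $u$ be a solution of mass $\alpha$, and let $\beta<\alpha$. By (2.1) and Lemma 5(b),
$$u\ge\beta\ln\langle x\rangle-\ell*\mu-C.$$
Hence $V\langle x\rangle^{m\beta}e^{-\ell*(m\mu)}\le C\mu\in L^1$, and so $\beta\le\alpha_*(K)$. Letting $\beta\uparrow\alpha$ proves (c).

Conversely, suppose first that $\alpha<\alpha_*(K)$. Choose $\beta>\alpha$ and $0\le h\in L^1$ with $V\langle x\rangle^{m\beta}e^{-\ell*h}\in L^1$. Put $\nu=h/m+t1_{B_1}$, where $t\in\mathbb R$ is chosen so that $\int\nu=\alpha$. The function $\ell*1_{B_1}$ is bounded, so (2.1) and Lemma 5(b) give
$$mU\nu\le m\beta\ln\langle x\rangle-\ell*h+C.$$
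Thus (b) holds, and hence (a).

Finally let $\alpha=\alpha_*(K)$, and take $0<\beta_j<\alpha$ with $\beta_j\to\alpha$. By (1.3), the densities $\mu_{\beta_j}$ form a Cauchy sequence in $L^1$. Their limit has integral $\alpha$, and Lemma 6 with $V_j=V$ gives (a). ∎

## 5. The threshold: proof of Theorem 2

### 5.1 Proof of (i)

Suppose that $0\le h\in L^1$ and
$$\int|K|\langle x\rangle^{m\beta}e^{-\ell*h}<\infty.\tag{5.1}$$
We must show that $\beta\le\alpha_1(K)$.

Assume (P). Let $\delta>0$ and $E=\{\ell*h>m\delta\ln\langle x\rangle\}$. By (5.1), $|K|\langle x\rangle^{m(\beta-\delta)}$ is integrable on the complement of $E$. Lemma 5(d) with $t=k/(m\delta)$ shows that $\int_E\langle x\rangle^k<\infty$ for every $k>0$. By Hölder's inequality, (P) and $K\in L^1_{\rm loc}$, the function $|K|\langle x\rangle^{m(\beta-\delta)}$ is integrable on $E$ as well. Now let $\delta\to0$.

Assume (R). A sphere meets a ball of radius $\varrho$ in a set of area at most $C\varrho^{m-1}$. Since $m\ge2$, the mean of $\ell(\cdot-y)$ over $\partial B_r$ is therefore bounded uniformly in $y$ and $r\ge2$. It vanishes if $|y|\le r-1$. So
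$$\frac1{|\partial B_r|}\int_{\partial B_r}\ell*h\le C\int_{|y|>r-1}h\qquad(r\ge2).\tag{5.2}$$
By Jensen's inequality on each sphere, (5.1) now implies $\int|K|\langle x\rangle^{m\beta}<\infty$. ∎

### 5.2 A Wiener-type series, and the proof of (ii)

Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$. Let $x_k\in\mathbb R^m$ satisfy $|x_1|\ge4$ and $|x_{k+1}|\ge2|x_k|$. Let $0<r_k\le1/4$ and $M_k>0$. Put
$$\eta_k(x)=r_k^{-m}\eta\Big(\frac{x-x_k}{r_k}\Big),\qquad K_1=-\sum_kM_k\eta_k.$$

**Lemma 7.**
$$\alpha_*(K_1)=\sup\Big\{\beta:\ \sum_k\frac{\ln^+(M_k|x_k|^{m\beta})}{\ln(1/r_k)}<\infty\Big\}.$$

*Proof.* Put $L_k=\ln^+(M_k|x_k|^{m\beta})$. If the series converges, then
$$h=\sum_k\frac{L_k}{\ln(1/(2r_k))}\,\eta_k$$
belongs to $L^1$, and $\ell*h\ge L_k$ on the support of $\eta_k$. So for $\beta'<\beta$,
$$\int|K_1|\langle x\rangle^{m\beta'}e^{-\ell*h}\le C\sum_k|x_k|^{m(\beta'-\beta)}<\infty.$$
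Hence $\beta\le\alpha_*(K_1)$.

Conversely, suppose (5.1) holds for $K_1$. By Jensen's inequality,
$$M_k|x_k|^{m\beta}\exp\Big(-\int\eta_k\,(\ell*h)\Big)\to0.$$
The function $\ell*\eta_k$ is supported in $B_2(x_k)$ and is at most $\ln(1/r_k)+\|\ell*\eta\|_\infty$. So for large $k$,
$$L_k\le\int h\,(\ell*\eta_k)\le C\ln(1/r_k)\int_{B_2(x_k)}h.$$
The balls $B_2(x_k)$ are disjoint, so the series converges. ∎

To prove (ii), let $a_k=a$ if $a$ is finite, and $a_k=-k$ if $a=-\infty$. Take
$$M_k=|x_k|^{-ma_k},\qquad r_k=|x_k|^{-k^3}.$$
Then $\alpha_1(K_1)=a$. For every $\beta$, the terms of the series in Lemma 7 are $O(k^{-2})$, so $\alpha_*(K_1)=\infty$.

On the support of $\eta_k$ we have $|K_1|\le\|\eta\|_\infty|x_k|^{m(k^3-a_k)}$. Choosing each $|x_k|$ large enough, we get $|K_1(x)|\le\omega(|x|)/2$.

Let $K_2=-(1+|x|^2)^{-m(1+b)/2}$ if $b<\infty$, and $K_2=-e^{-|x|^2}$ if $b=\infty$. By (i), $\alpha_*(K_2)=\alpha_1(K_2)=b$.

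For a sum of two nonpositive functions, each of $\alpha_1$ and $\alpha_*$ is the minimum of its values on the summands. For $\alpha_*$, this follows by adding the two corresponding functions $h$. Hence $K=K_1+K_2$ has the required properties. ∎

### 5.3 Proof of (iii)

Fix $\beta$, and write $W=|K|\langle x\rangle^{m\beta}$ and $S(\sigma)=\int\sigma\ln(W/\sigma)$. The functional $S$ is finite and concave on the convex set $\mathcal P$. It suffices to show that (5.1) holds for some $0\le h\in L^1$ if and only if, for some $M>0$,
$$S(\sigma)\le M+M\|\ell*\sigma\|_\infty\qquad\text{for all }\sigma\in\mathcal P.\tag{5.3}$$

If (5.1) holds, Jensen's inequality gives
$$S(\sigma)\le\ln\int We^{-\ell*h}+\int\sigma\,(\ell*h)\le C+\|h\|_1\|\ell*\sigma\|_\infty,$$
which implies (5.3).

For the converse we use Fan's minimax theorem [F] in the following form. Let $X$ be compact and convex, and let $Y$ be convex. If a real function on $X\times Y$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min_X\sup_Y=\sup_Y\min_X$.

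Let $X$ be the weak-$*$ compact set of nonnegative measures on $\mathbb R^m$ of mass at most $M$, and let $Y=\mathcal P$. Since $\ell*\sigma\in C_c(\mathbb R^m)$, the theorem applies to
$$(\nu,\sigma)\mapsto S(\sigma)-\int(\ell*\sigma)\,d\nu.$$
By (5.3), there is $\nu\in X$ such that
$$\int\sigma\ln\frac{We^{-\ell*\nu}}\sigma\le M\qquad\text{for all }\sigma\in\mathcal P.$$
Take $\sigma=f_j/\int f_j$, where $f_j=\min(We^{-\ell*\nu},j)1_{B_j}$ and $j$ is large. This gives $\ln\int f_j\le M$. Hence $\int We^{-\ell*\nu}\le e^M$.

It remains to replace $\nu$ by a function. For $j\ge0$ let $A_j=\{j\le|x|<j+1\}$, and let $\nu_j$ be the restriction of $\nu$ to $\{j-1\le|y|<j+2\}$. Then $\ell*\nu_j=\ell*\nu$ on $A_j$. Since $W\in L^1(A_j)$, dominated convergence provides a mollification $h_j\ge0$ of $\nu_j$ with
$$\int_{A_j}We^{-\ell*h_j}\le\int_{A_j}We^{-\ell*\nu}+2^{-j}.$$
The function $h=\sum_jh_j$ has $\|h\|_1\le3M$ and satisfies (5.1). ∎

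## 6. Behaviour at infinity: proof of Theorem 3

Let $u=U\mu+c$ be a normal solution of mass $\alpha$. By Lemma 5(a), $\mu\le CW$. By (2.1),
$$u(x)-\alpha\ln\langle x\rangle=c-D(x)-\ell*\mu(x),\qquad D(x)=\int\ln\frac{\langle x\rangle\langle y\rangle}{d(x,y)}\,\mu(y)\,dy.\tag{6.1}$$
By (2.2), the logarithm in $D$ lies in $[0,\ln(2\langle y\rangle^2)]$. It tends to $\ln\langle y\rangle$ as $|x|\to\infty$. Therefore
$$D(x)\to D_\infty:=\int\mu\ln\langle y\rangle\,dy\in(0,\infty].$$
Here we use dominated convergence if $D_\infty<\infty$, and Fatou's lemma otherwise. Also $\liminf_{|x|\to\infty}\ell*\mu(x)=0$, because $0\le\ell*\mu\in L^1$. It follows that
$$u\text{ satisfies (1.2)}\iff D_\infty<\infty\ \text{ and }\ \ell*\mu(x)\to0.\tag{6.2}$$

**Proof of (i).** If (1.4) holds, then $\alpha\le\alpha_1(K)$, so $u_\alpha$ exists. It satisfies (1.2) by (6.2) and $\mu\le CW$.

Conversely, let a normal solution satisfy (1.2). Applying (2.1) and Lemma 5(b) along a sequence $|x_j|\to\infty$ with $\ell*\mu(x_j)\to0$ shows that its mass is $\alpha$. By (1.2), $W\le C\mu$ outside a ball. So (6.2) gives (1.4). ∎

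**Proof of (ii).** Under (R), uniqueness shows that $u_\alpha$ is radial. Then $\ell*\mu$ is radial, and it tends to $0$ by (5.2).

Under (P), the bound $\mu\le CW$ gives $\|\mu\|_{L^p(B_1(x))}\le C|x|^k$ for some $k$ and all large $|x|$. Splitting the integral at $|x-y|=|x|^{-\Lambda}$, we obtain
$$\ell*\mu(x)\le\Lambda\ln|x|\int_{B_1(x)}\mu+C|x|^k\,\|\ell\|_{L^{p'}(B_{|x|^{-\Lambda}})}.$$
For a sufficiently large fixed $\Lambda$, the last term tends to $0$.

So in both cases $\ell*\mu=o(\ln|x|)$, and $\ell*\mu\to0$ if $D_\infty<\infty$. Lemma 5(b) now gives $u_\alpha/\ln|x|\to\alpha$. By (6.1), $u_\alpha-\alpha\ln|x|$ has a finite limit if $D_\infty<\infty$, and tends to $-\infty$ otherwise.

If $\int W\ln\langle x\rangle<\infty$, then $D_\infty<\infty$ because $\mu\le CW$. If that integral is infinite, a finite limit is excluded by (i). ∎

**Proof of (iii).** Here (P) holds and $\alpha_1(K)=\alpha$. So $\alpha_*(K)=\alpha$, and $u=u_\alpha$ exists. Define
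$$\psi(t)=c-\alpha t+\int\ln\frac{\max(e^t,|y|)}{\langle y\rangle}\,\mu(y)\,dy.$$
Then $\psi'(t)=-\int_{|y|>e^t}\mu$, which tends to $0$ as $t\to\infty$. The function $\psi'$ is locally absolutely continuous, and
$$\psi''(t)=e^{mt}\int_{S^{m-1}}\mu(e^t\vartheta)\,d\vartheta\qquad\text{for a.e. }t.\tag{6.3}$$

*Reduction to an ordinary differential equation.* With $t=\ln|x|$,
$$u(x)-\alpha t-\psi(t)=\int\ln\frac{|x-y|}{\max(|x|,|y|)}\,\mu(y)\,dy.$$
Where $|x-y|\ge|x|/2$, the ratio in the logarithm lies in $[1/3,2]$, and it tends to $1$ for each fixed $y$. That region contributes $o(1)$. The remaining region contributes $-\mathcal E(x)$, where
$$0\le \mathcal E(x)\le\int_{|x-y|<|x|/2}\ln\frac{2|x|}{|x-y|}\,\mu(y)\,dy.\tag{6.4}$$
Consequently
$$|x|^m\mu(x)=\big(A/\gamma+o(1)\big)\,t^\tau e^{m\psi(t)-m\mathcal E(x)}.\tag{6.5}$$

By Fubini's theorem, the mean of $\mathcal E$ over the annulus $\{e^t<|x|<2e^t\}$ is bounded independently of $t$. Since $\psi$ is Lipschitz, Jensen's inequality and (6.5) give
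$$t^\tau e^{m\psi(t)}\le C\int_{e^t<|x|<2e^t}\mu\longrightarrow0.$$
Hence $|x|^m\mu(x)\to0$ by (6.5), and then $\mathcal E(x)\to0$ by (6.4). Thus
$$u(x)=\alpha\ln|x|+\psi(\ln|x|)+o(1).\tag{6.6}$$

Put $B=mA|S^{m-1}|/\gamma$ and $z(t)=m\psi(t)+(\tau+2)\ln t$. By (6.3) and (6.5),
$$t^2z''=(B+o(1))e^z-(\tau+2),\qquad z'(t)\to0.$$
In view of (6.6), it remains to show that $z(t)\to z_0:=\ln((\tau+2)/B)$.

*Convergence of $z$.* Given $\epsilon>0$, there are $\delta,T>0$ such that $z''\ge\delta t^{-2}$ almost everywhere on
$$\Omega=\{t>T:\ z(t)>z_0+\epsilon\}.$$
The set $\Omega$ contains no half-line. Indeed, on a half-line in $\Omega$ the limit $z'\to0$ would give $z'\le-\delta/t$, and hence $z\to-\infty$.

Nor does $\Omega$ have a component $(t_1,t_2)$ with $T<t_1<t_2<\infty$. On such a component $z$ would be convex with boundary values $z_0+\epsilon$, and so at most $z_0+\epsilon$.

Therefore $\Omega$ is bounded. The symmetric argument shows that $\{t>T:z(t)<z_0-\epsilon\}$ is bounded. Hence $z\to z_0$. ∎

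**Remark.** The second condition in (1.4) cannot be dropped, even when $\alpha<\alpha_1(K)$. In Section 5.2 take $M_k=e^{-|x_k|}$, and take $r_k$ so small that $M_k\ln(1/r_k)\to\infty$. Then $\alpha_1(K_1)=\infty$, but $\ell*W(x_k)\to\infty$ for every $\alpha>0$. So every $u_\alpha$ exists and none satisfies (1.2). A similar example for $m=2$ appears in [CYZ].

## 7. Constant negative Q-curvature

Let $m\ge4$ be even, and consider smooth solutions of
$$(-\Delta)^{m/2}u=-e^{mu}\ \text{ in }\mathbb R^m,\qquad\int e^{mu}dx=\gamma\alpha<\infty.\tag{7.1}$$
Martinazzi [M] proved that every such solution has the form
$$u=U\mu+P+c,\qquad\mu=e^{mu}/\gamma,$$
where $P$ is a polynomial of degree at most $m-2$. We normalize $P(0)=0$.

**Corollary 8.** *The map $u\mapsto(P,\alpha)$ is a bijection from the solutions of (7.1) onto the pairs consisting of a polynomial $P$ and a real number $\alpha$ with*
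$$\deg P\le m-2,\qquad P(0)=0,\qquad\sup P<\infty,\qquad0<\alpha\le\alpha_1(-e^{mP}).$$

*Proof.* Let $u$ solve (7.1). We first show that $P$ is bounded above.

By Lemma 5(b), $U_1\mu$ is bounded below, so $e^{mP-m\,\ell*\mu}\in L^1$. By Lemma 5(d) and the Cauchy–Schwarz inequality,
$$\int_{B_1(x)}e^{mP/2}\le C\qquad\text{for large }|x|.$$
On the ball of radius $|x|^{-m}$ about $x$ we have $P\ge P(x)-C$. Hence $P(x)\le C\ln|x|$ for large $|x|$.

The function $r\mapsto\max_{|x|=r}P$ is semialgebraic. So it is either eventually zero or asymptotic to a nonzero multiple of a power of $r$ [Hö, Appendix A.2]. With the logarithmic bound, this gives $\sup P<\infty$.

Now fix a polynomial $P$ that is bounded above, with $\deg P\le m-2$ and $P(0)=0$. Then $\Delta^{m/2}P=0$. So $u$ solves (7.1) with data $(P,\alpha)$ exactly when $u-P$ is a normal solution of mass $\alpha$ for $K=-e^{mP}$. This $K$ is smooth and bounded. Theorems 1 and 2(i) finish the proof. ∎

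In particular, the negatively curved solutions of [HM, Hy] in even dimensions are uniquely determined by their polynomial part and volume. The corollary also covers polynomials that do not tend to $-\infty$. For example, let $m\ge6$ and
$$P=-(1+x_1^2)(x_2^2+\dots+x_m^2).$$
Integrating first in $x_2,\dots,x_m$ gives $\alpha_1(-e^{mP})=(m-2)/m$. So the volumes of the solutions with this polynomial part fill exactly the interval $(0,\gamma(m-2)/m]$, and each volume occurs once.
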